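\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Serrin-type theorem for the magnetic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

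\begin{abstract}
The disc is the only bounded, smooth, simply connected planar domain on which a
Dirichlet ground state of the Laplacian with constant magnetic field has a normal
derivative of constant modulus. We prove this for every strength of the field.

As a consequence, the magnetic Faber--Krahn problem has no simply connected critical
shape other than the disc.
\end{abstract}

\keywords{Serrin's overdetermined problem, magnetic Laplacian, ground states,
cooperative systems, integral identities}
\subjclass[2020]{Primary 35N25, 35J10; Secondary 35B06, 35P15, 49Q10}

\maketitle

\section{Introduction}

This paper is about the overdetermined problem of Serrin~\cite{Se} in the presence of
a uniform magnetic field. The solutions are then complex valued and do not obey the
usual comparison principle. We show that rigidity nevertheless persists in simply
connected domains: if the ground state exerts the same pressure at all points of the
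boundary, then the domain is a disc.

\subsection{The problem and the main result}

Let $\Om\subset\RR^2$ be a bounded domain whose boundary $\Ga$ is of class
$C^{2,\alpha}$, with $0<\alpha<1$. Given $B\ge0$, we set
\[
A(x):=\frac B2(-x_2,x_1),\qquad D_j:=\pa_j-iA_j,\qquad \De_A:=D_1^2+D_2^2 .
\]
Negative values of $B$ reduce to positive ones by complex conjugation. The lowest
Dirichlet eigenvalue of $-\De_A$ is
\begin{equation}\label{eq:lambda}
\la=\la(\Om,B):=\min\left\{\int_\Om|D\phi|^2\,dx\ :\ \phi\in H^1_0(\Om;\CC),\
\int_\Om|\phi|^2\,dx=1\right\},
\end{equation}
and a \emph{ground state} is a nontrivial solution of
\begin{equation}\label{eq:problem}
\begin{cases}-\De_Au=\la u&\text{in }\Om,\\ u=0&\text{on }\Ga.\end{cases}
\end{equation}
By elliptic regularity, $u\in C^{2,\alpha}(\ol\Om)$. The gauge invariant form of
Serrin's condition is
\begin{equation}\label{eq:over}
|u_\nu|=c\quad\text{on }\Ga,
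\end{equation}
where $c$ is a constant and $\nu$ is the outer unit normal. Our main result is the
following.

\begin{thm}\label{MAIN}
Let $\Om$ be simply connected and let $B\ge0$. A ground state
satisfies~\eqref{eq:over} if and only if $\Om$ is a disc.
\end{thm}

For $B=0$ this is contained in~\cite{Se}; see also~\cite{We} for an approach to the
torsion problem by integral identities. For $B>0$, the closest result known to us is
the theorem of Erd\H{o}s~\cite{Er} that discs \emph{minimize} $\la(\cdot,B)$ among
domains of given area, together with its quantitative form in~\cite{GJM}.
Condition~\eqref{eq:over} is the Euler--Lagrange equation of that minimization problem.
Rearrangements, however, do not identify its other solutions. To our knowledge, the
question answered by Theorem~\ref{MAIN} was open even for convex domains.

Two obstacles have to be overcome. The first is that the method of moving planes
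compares a solution with its mirror image, and complex numbers cannot be compared. The
second is that a magnetic ground state may in general be degenerate and have zeros,
see~\cite{LO,HHOO}. We prove that this cannot happen in the setting of
Theorem~\ref{MAIN}.

\begin{thm}\label{MAIN2}
Let $\Om$ be simply connected and let $B\ge0$. Then $\la(\Om,B)$ is simple, and a
ground state satisfies $u\neq0$ everywhere in $\Om$ and $u_\nu\ne0$ everywhere
on~$\Ga$.
\end{thm}

Simplicity is clear for small $B$. For large $B$, under further assumptions on~$\Om$,
it follows from the asymptotics in~\cite{BLRS}. Theorem~\ref{MAIN2} covers all~$B$.

Both theorems rest on the pair of real functions
\[
P_\pm:=|u|^2\pm2\psi ,
\]
where $\psi$ is the stream function of the current carried by~$u$. These functions
solve an elliptic system that is invariant under reflections. Moreover, the system is
\emph{cooperative}, because $\la$ lies above the lowest Landau level~$B$.

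Combining a density with the potential of a conserved current is reminiscent of the
Ernst potential in general relativity~\cite{Ern}. The current and the rotated gradient
of the density were combined, for a different purpose, by Loss and Thaller~\cite{LT}.
Moving planes for cooperative systems go back to Troy~\cite{Tr}. Our system is singular
on~$\Ga$, so we prove the maximum principles and boundary lemmas that it requires.

\subsection{Remarks on the assumptions and extensions}

The argument also applies to the nonlinear problem
\begin{equation}\label{eq:NL}
\begin{cases}-\De_Au=f(|u|^2)\,u&\text{in }\Om,\\ u=0&\text{on }\Ga,\end{cases}
\end{equation}
provided that
\begin{equation}\label{eq:f}
f\in C^1([0,\infty);\RR)\qquad\text{and}\qquad f(s)+sf'(s)>B\quad\text{for all }s\ge0.
\end{equation}
As in~\cite{Se}, the boundary datum may depend on the curvature $\kappa$ of~$\Ga$,
which we take positive on discs. Namely, we can replace~\eqref{eq:over} with
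\begin{equation}\label{eq:overk}
\Ga\in C^3\quad\text{and}\quad|u_\nu|=\gamma(\kappa)\ \text{ on }\Ga,
\end{equation}
where $\gamma$ is a nondecreasing $C^1$ function on the range of~$\kappa$.

\begin{thm}\label{MAIN3}
Let $\Om$ be simply connected and assume~\eqref{eq:f}. Let $u\in C^2(\ol\Om;\CC)$ be a
solution of~\eqref{eq:NL} without zeros in~$\Om$. If either~\eqref{eq:over}
or~\eqref{eq:overk} holds, then $\Om$ is a disc and $|u|$ is radial about its center.
\end{thm}

Simple connectivity enters the proofs in an essential way. Around a hole there may be a
net current, and then $\psi$ cannot vanish on the whole boundary. We do not know
whether Theorem~\ref{MAIN} holds for all multiply connected domains. A
Rellich--Pohozaev identity does rule out the most natural candidates for a
counterexample.

\begin{prop}\label{ANN}
If $\Om$ is a concentric annulus and $B\ge0$, then no ground state
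satisfies~\eqref{eq:over}.
\end{prop}

\subsection{Plan of the paper}

Section~\ref{S:mot} describes the shape optimization problem behind~\eqref{eq:over},
and Section~\ref{S:not} fixes the notation. The system for $P_\pm$ is derived in
Section~\ref{S:id}. In Section~\ref{S:est} we estimate these functions and prove
Theorem~\ref{MAIN2}. Section~\ref{S:max} contains the maximum principles, which are used
in Section~\ref{S:sym} to prove Theorems~\ref{MAIN3} and~\ref{MAIN}. Annuli are treated
in Section~\ref{S:ann}.

\section{Motivation from shape optimization}\label{S:mot}

In suitable units, $\la(\Om,B)$ is the least energy of a charged particle confined
to~$\Om$ by a hard wall, in a perpendicular field of strength~$B$. Let $\Om$ be smooth
and simply connected, and let $u$ be a ground state of unit $L^2$ norm. Since $\la$ is
simple by Theorem~\ref{MAIN2}, it is differentiable when the wall moves with a smooth
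velocity~$V$. Its derivative is given by Hadamard's formula
\begin{equation}\label{eq:Had}
\la'=-\int_\Ga|u_\nu|^2\,V\cdot\nu\,dS,
\end{equation}
which we recall in Appendix~\ref{APP}. Thus $|u_\nu|^2$ is the pressure on the wall. It
must be constant if the wall is in equilibrium at fixed area, and proportional
to~$\kappa$ if the wall is in equilibrium at fixed length.

\begin{cor}
Let $B\ge0$ and let $\Om$ be bounded, smooth and simply connected. If $\Om$ is a
critical shape for $\la(\cdot,B)$ under an area constraint, or under a perimeter
constraint, then $\Om$ is a disc.
\end{cor}

\begin{proof}
In the first case we apply Theorem~\ref{MAIN}. In the second case
$|u_\nu|^2=c\kappa$. Since $u_\nu$ never vanishes and $\kappa$ is positive somewhere,
both $c$ and $\kappa$ are positive. Theorem~\ref{MAIN3} then applies with
$\gamma(\kappa):=\sqrt{c\kappa}$ and $f\equiv\la$, thanks to Theorem~\ref{MAIN2} and to
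the inequality $\la>B$ of Corollary~\ref{cor:landau}.
\end{proof}

\section{Notation}\label{S:not}

We write $d(x):=\dist(x,\Ga)$. We fix a function $\de\in C^2(\ol\Om)$ that is positive
in~$\Om$ and equal to $d$ near~$\Ga$. By flattening the boundary with $\de$ as one of the
coordinates, one sees that
\begin{equation}\label{eq:quot}
\|\phi/\de\|_{C^1(\ol\Om)}\le C\|\phi\|_{C^2(\ol\Om)}
\quad\text{for every }\phi\in C^2(\ol\Om)\text{ vanishing on }\Ga .
\end{equation}
The letter $C$ stands for positive constants that may depend on $\Om$, $B$, $f$ and~$u$.

For a solution $u\in C^2(\ol\Om;\CC)$ of~\eqref{eq:NL}, we set
\[
\rho:=|u|,\qquad J:=\im(\bar u\,Du),\qquad L_\pm:=D_1\mp iD_2 ,
\]
so that
\begin{equation}\label{eq:uDu}
\bar u\,Du=\tfrac12\na\rho^2+iJ .
\end{equation}
Since $f$ is real, $\dv J=\im(\bar u\,\De_Au)=0$. Moreover $J=0$ on~$\Ga$.

In Sections~\ref{S:id}, \ref{S:est} and~\ref{S:sym} the domain $\Om$ is simply connected,
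so $\Ga$ is connected. Hence there is a unique $\psi\in C^2(\ol\Om)$ such that
\begin{equation}\label{eq:psi}
\pa_1\psi=J_2,\qquad\pa_2\psi=-J_1,\qquad\psi=0\ \text{ on }\Ga .
\end{equation}
Finally, we define
\[
P_\pm:=\rho^2\pm2\psi\qquad\text{and}\qquad g_\pm(s):=2s\,\big(f(s)\pm B\big).
\]
Under assumption~\eqref{eq:f}, both $g_+$ and $g_-$ are increasing, and therefore
positive for $s>0$.

\section{Differential and integral identities}\label{S:id}

The overdetermined condition plays no role in this section.

\begin{lem}\label{lem:system}
If $u\in C^2(\ol\Om;\CC)$ solves~\eqref{eq:NL}, then
\begin{equation}\label{eq:ids}
|\na P_\pm|=2\rho\,|L_\pm u|\qquad\text{and}\qquad
\De P_\pm=2|L_\pm u|^2-g_\pm(\rho^2).
\end{equation}
In particular, wherever $u\ne0$,
\begin{equation}\label{eq:system}
\De P_\pm=\frac{|\na P_\pm|^2}{P_++P_-}-g_\pm\Big(\frac{P_++P_-}2\Big).
\end{equation}
\end{lem}

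\begin{proof}
By~\eqref{eq:uDu} and~\eqref{eq:psi},
\[
2\bar u\,L_\pm u=(\pa_1\mp i\pa_2)\rho^2\pm2(J_2\pm iJ_1)=(\pa_1\mp i\pa_2)P_\pm ,
\]
which gives the first identity. The equation and the relation $[D_1,D_2]=-iB$ yield
\begin{align*}
\De\rho^2&=2|Du|^2-2f(\rho^2)\rho^2,\\
\De\psi&=\pa_1J_2-\pa_2J_1=2\im\big(\ol{D_1u}\,D_2u\big)-B\rho^2 .
\end{align*}
The second identity follows, because
$|L_\pm u|^2=|Du|^2\pm2\im(\ol{D_1u}\,D_2u)$. To obtain~\eqref{eq:system}, we eliminate
$|L_\pm u|$ and use $P_++P_-=2\rho^2$.
\end{proof}

We recover the well-known fact that the ground state energy exceeds the lowest Landau
level. It shows that \eqref{eq:f} holds for the linear problem~\eqref{eq:problem}.

\begin{cor}\label{cor:landau}
We have $\la(\Om,B)>B$.
\end{cor}

\begin{proof}
Let $u$ be a ground state. Since $\na P_-=0$ on~$\Ga$, integrating~\eqref{eq:ids} gives
\[
\int_\Om|L_-u|^2\,dx=(\la-B)\int_\Om\rho^2\,dx .
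\]
If $L_-u\equiv0$, then $e^{B|x|^2/4}u$ is holomorphic in $x_1+ix_2$ and vanishes
on~$\Ga$, which forces $u\equiv0$.
\end{proof}

The first formula in the next lemma is the usual ground state representation,
cf.~\cite{LO}. The second one expresses it through $P_\pm$.

\begin{lem}\label{lem:GSR}
Let $u$ solve~\eqref{eq:problem} and set
$Q(\phi):=\int_\Om(|D\phi|^2-\la|\phi|^2)\,dx$. For every $\eta\in C^1(\ol\Om;\CC)$,
\begin{align}
Q(\eta u)&=\int_\Om\Big\{\rho^2|\na\eta|^2+2J\cdot\im(\bar\eta\,\na\eta)\Big\}\,dx
\label{eq:GSR1}\\
&=\frac12\int_\Om\Big\{P_+\,|\pa_1\eta+i\pa_2\eta|^2+P_-\,|\pa_1\eta-i\pa_2\eta|^2\Big\}\,dx .
\label{eq:GSR2}
\end{align}
Formula~\eqref{eq:GSR1} also holds in multiply connected domains.
\end{lem}

\begin{proof}
By approximation we may take $\eta$ smooth. From~\eqref{eq:uDu},
\[
|D(\eta u)|^2=\rho^2|\na\eta|^2+|\eta|^2|Du|^2+\tfrac12\na|\eta|^2\cdot\na\rho^2
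+2J\cdot\im(\bar\eta\,\na\eta).
\]
We integrate the third term by parts. Since $\na\rho^2=0$ on $\Ga$ and
$\De\rho^2=2|Du|^2-2\la\rho^2$, this gives~\eqref{eq:GSR1}. Next, by~\eqref{eq:psi},
\[
\int_\Om J\cdot\im(\bar\eta\,\na\eta)\,dx
=-2\int_\Om\psi\,\im\big(\ol{\pa_1\eta}\,\pa_2\eta\big)\,dx .
\]
Then~\eqref{eq:GSR2} follows from
$|\pa_1\eta\pm i\pa_2\eta|^2=|\na\eta|^2\mp2\im(\ol{\pa_1\eta}\,\pa_2\eta)$.
\end{proof}

\section{Estimates on \texorpdfstring{$P_\pm$}{P} and proof of
Theorem~\ref{MAIN2}}\label{S:est}

Where $P_+$ and $P_-$ are both positive, we set
\[
h_\pm:=\log P_\pm,\qquad\theta_\pm:=\frac{P_\mp}{P_++P_-}\in(0,1),\qquad
b_\pm:=2\theta_\pm\na h_\pm .
\]
With this notation, system~\eqref{eq:system} becomes
\begin{equation}\label{eq:log}
\De h_\pm+\theta_\pm|\na h_\pm|^2+\frac{g_\pm(\rho^2)}{P_\pm}=0 .
\end{equation}

\begin{lem}\label{lem:pos}
Assume~\eqref{eq:f} and let $u\in C^2(\ol\Om;\CC)$ solve~\eqref{eq:NL}.
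\begin{enumerate}[(i)]
\item Neither $P_+$ nor $P_-$ has a local minimum at a point where $u\ne0$.
\item If $u$ has no zeros in~$\Om$, then $P_\pm>0$ in~$\Om$, the function
\[
G:=\sqrt{\min\{P_+,P_-\}}
\]
is superharmonic in~$\Om$, and $u_\nu\neq0$ on~$\Ga$. Moreover, in~$\Om$,
\begin{equation}\label{eq:bounds}
C^{-1}\de^2\le P_\pm\le C\de^2\qquad\text{and}\qquad
\Big|b_\pm-\frac{2\na\de}{\de}\Big|\le C .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
At a critical point of $P_\pm$ where $u\neq0$, equation~\eqref{eq:system} gives
$\De P_\pm<0$. This proves~(i).

Now let $u$ have no zeros. Since $P_\pm=0$ on~$\Ga$, part~(i) shows that $P_\pm>0$
in~$\Om$. By~\eqref{eq:log},
\[
\De\sqrt{P_\pm}=\frac{\sqrt{P_\pm}}2\left\{\Big(\frac12-\theta_\pm\Big)|\na h_\pm|^2
-\frac{g_\pm(\rho^2)}{P_\pm}\right\}.
\]
The right-hand side is negative wherever $P_\pm\le P_\mp$, and hence in a neighborhood
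of that set. So $G$ is locally a superharmonic function or a minimum of two of them.

The Hopf barrier in interior tangent discs gives $G\ge C^{-1}\de$. Since
$G\le\rho\le C\de$ and $P_\pm\le2\rho^2$, we obtain $u_\nu\ne0$ and the first estimate
in~\eqref{eq:bounds}.

By~\eqref{eq:quot}, we can write $u=\de v$ with $v\in C^1(\ol\Om)$. Then
$J=\de^2\im(\bar v\,Dv)$, so that $\na\psi=O(\de^2)$ and $\psi=O(\de^3)$. Therefore
\[
\na P_\pm-\frac{2\na\de}\de\,P_\pm=\de^2\na|v|^2\pm2\na\psi\mp\frac{4\psi\na\de}\de=O(\de^2),
\qquad 2\theta_\pm=1\mp\frac{2\psi}{\rho^2}=1+O(\de).
\]
These two relations give the second estimate in~\eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN2}]
Fix $\Om$, and let $I$ be the set of $B\in[0,\infty)$ for which some ground state has no
zeros in~$\Om$. Clearly $0\in I$. By Corollary~\ref{cor:landau}, Lemma~\ref{lem:pos}
applies to ground states.

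Let $B\in I$ and let $u$ be a ground state without zeros. By Lemma~\ref{lem:pos}, we have
$u_\nu\ne0$ on $\Ga$ and $P_\pm>0$ in~$\Om$. If $\phi$ is any other ground state, then
$\eta:=\phi/u$ belongs to $C^1(\ol\Om)$ by~\eqref{eq:quot}. Since $Q(\eta u)=0$,
identity~\eqref{eq:GSR2} shows that $\eta$ is constant. Thus the theorem holds for every
$B\in I$, and it remains to show that $I$ is open and closed in $[0,\infty)$.

Let $B_k\to B$, and let $u_k$ be corresponding ground states of unit $L^2$ norm.
By~\eqref{eq:lambda}, $\la(\Om,B_k)\to\la(\Om,B)$. By the $L^p$ and Schauder
estimates~\cite{GT}, the $u_k$ are bounded in $C^{2,\alpha}(\ol\Om)$. Along a
subsequence, they converge in $C^2(\ol\Om)$ to a ground state $u$ for the field~$B$.

Suppose that $B\in I$. By simplicity, $u/\de$ has no zeros in~$\ol\Om$.
By~\eqref{eq:quot}, the same is true of $u_k/\de$ for large~$k$. Hence no sequence
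outside $I$ can converge to~$B$, and $I$ is open.

Suppose instead that $B_k\in I$ for all~$k$. The functions $P_\pm$ associated with $u_k$
converge uniformly to those associated with~$u$. So the latter are nonnegative, and the
corresponding function $G$ is superharmonic. At a point where $u\ne0$, both $P_+$ and
$P_-$ are positive by Lemma~\ref{lem:pos}(i). Thus $G\not\equiv0$, and the strong
minimum principle gives $|u|\ge G>0$ in~$\Om$. Hence $B\in I$, and $I$ is closed.
\end{proof}

\section{Maximum principles for a singular operator}\label{S:max}

The next lemma replaces both the Hopf lemma and Serrin's corner lemma. We work in the
half-plane $\HH:=\{p=(s,y):y>0\}$, and we denote by $B_R(p_0)$ the open disc of
center~$p_0$ and radius~$R$. For a constant $M>0$, we set
\[
\cM\phi:=\De\phi+\frac2y\,\pa_y\phi-M|\na\phi| .
\]
This operator is positively homogeneous and superadditive.

\begin{lem}\label{lem:hopf}
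Let $U\subset\HH$ be bounded and open. Let $w\ge0$ be continuous in~$U$, and assume that
\begin{equation}\label{eq:visc}
\cM\phi(p)\le Mw(p)\quad\text{whenever $\phi$ is $C^2$ and $w-\phi$ has a local minimum
at $p\in U$.}
\end{equation}
\begin{enumerate}[(i)]
\item On each component of $U$, either $w>0$ or $w\equiv0$.
\item Let $p_0\in\pa\HH$. If $B_R(p_0)\cap\HH\subset U$ and $w>0$ there, then there is
$\ve>0$ such that
\[
w(p)\ge\ve\,\big(R-|p-p_0|\big)\qquad\text{for all }p\in B_R(p_0)\cap\HH .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We begin with a comparison principle that requires no condition on~$\pa\HH$. Let
$U'\subset U$ be open and let $\phi\in C^2(\RR^2)$. Suppose that $\cM\phi\ge M\phi$
in~$U'$, and that $\liminf(w-\phi)\ge0$ at each point of $\pa U'\cap\HH$. We claim that
\begin{equation}\label{eq:comp}
w\ge\phi\quad\text{in }U'.
\end{equation}
Indeed, $\cM(\log y)=y^{-2}-My^{-1}\ge-M^2/4$. Hence, for suitable $K,K'>0$, the function
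\[
\chi:=\log y+Ke^{(M+1)s}-K'
\]
satisfies $\chi\le0$ and $\cM\chi>0$ in~$U$. If~\eqref{eq:comp} fails, then
$w-\phi-\tau\chi$ is negative somewhere for small $\tau>0$. This function tends to
$+\infty$ as $y\to0$, so it attains a negative minimum in~$U'$. At the minimum point,
\eqref{eq:visc} gives
\[
Mw\ge\cM\phi+\tau\cM\chi>M\phi .
\]
Thus $w-\phi-\tau\chi>0$ there. This contradiction proves~\eqref{eq:comp}.

Next, let $p_0=(s_0,y_0)$ with $y_0\ge0$, let $0<r<R$, and set
\[
\phi_1(p):=e^{-a|p-p_0|^2}-e^{-aR^2}.
\]
Since $(y-y_0)/y\le1$, we have in $\HH$
\[
\cM\phi_1\ge\big(4a^2|p-p_0|^2-8a-2Ma|p-p_0|\big)e^{-a|p-p_0|^2}.
\]
For large $a$ we thus get $\cM\phi_1>M\phi_1\ge0$ in $\HH\cap\{r\le|p-p_0|\le R\}$.

If (i) fails, there is a disc $B_R(p_0)$, compactly contained in~$U$, in which $w>0$ and
on whose boundary $w$ vanishes at some point~$p_1$. We apply~\eqref{eq:comp} in the
annulus with radii $R/2$ and~$R$, and find that $w\ge\ve\phi_1$ there for some $\ve>0$.
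Outside the disc, $\phi_1\le0$. So $w-\ve\phi_1$ has a local minimum at~$p_1$, contrary
to~\eqref{eq:visc}.

To prove (ii), take a small $r\in(0,R/4)$ and set
\[
\phi_2:=4r^2-(s-s_0)^2+y^2 .
\]
In $B_{4r}(p_0)\cap\HH$ we have $\cM\phi_2\ge4-8Mr\ge M\phi_2$. On the semicircle
bounding this set, $\phi_2=2y^2-12r^2$ is positive only at a positive distance
from~$\pa\HH$. Hence $w\ge\ve\phi_2$ on the semicircle for some $\ve>0$.
By~\eqref{eq:comp},
\[
w\ge3\ve r^2\qquad\text{in }\ol{B_r(p_0)}\cap\HH .
\]
Applying~\eqref{eq:comp} once more, we find that $w$ exceeds a positive multiple of
$\phi_1$ in $\HH\cap\{r<|p-p_0|<R\}$. The two bounds together give~(ii).
\end{proof}

\section{Symmetry results and proofs of Theorems~\ref{MAIN3}
and~\ref{MAIN}}\label{S:sym}

In this section we assume~\eqref{eq:f}, and $u\in C^2(\ol\Om;\CC)$ is a solution
of~\eqref{eq:NL} without zeros in~$\Om$. From now on we use only the real functions
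$\rho$ and $P_\pm$. Equation~\eqref{eq:log} is invariant under all isometries of the
plane, so we may take an arbitrary direction as the $x_1$-axis. We set
\[
t_1:=\sup_\Om x_1,\qquad\Si_t:=\Om\cap\{x_1>t\},\qquad x^t:=(2t-x_1,x_2).
\]
Let $t_0$ be the infimum of the numbers $t$ such that $x^\tau\in\Om$ for all
$x\in\Si_\tau$ and all $\tau\in(t,t_1)$.

We use the standard geometric facts of the method of moving planes, see~\cite{Se,Fr}.
One has $t_0<t_1$, the reflection of $\Si_{t_0}$ is contained in~$\Om$, and at least one
of the following occurs:
\begin{enumerate}[(a)]
\item there is $q\in\Ga$ with $q_1>t_0$ and $q^{t_0}\in\Ga$;
\item the line $\{x_1=t_0\}$ is orthogonal to $\Ga$ at some point~$q$.
\end{enumerate}

For $t\in[t_0,t_1)$ and $x\in\Si_t$, we define
\[
w^t_\pm(x):=h_\pm(x^t)-h_\pm(x)\qquad\text{and}\qquad w^t:=\min\{w^t_+,w^t_-\}.
\]
Adding the two inequalities $P_\pm(x^t)\ge e^{w^t(x)}P_\pm(x)$ gives
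\begin{equation}\label{eq:wrho}
\rho^2(x^t)\ge e^{w^t(x)}\rho^2(x).
\end{equation}
We also have $d(x^t)\ge d(x)$. Indeed, let $r:=d(x)$. The part of $B_r(x^t)$ in
$\{x_1<t\}$ lies in the reflection of~$\Si_t$, and the remaining part lies in $B_r(x)$.
Hence~\eqref{eq:bounds} yields
\begin{equation}\label{eq:below}
w^t\ge-C\quad\text{in }\Si_t .
\end{equation}

The cooperative structure enters through the following inequality.

\begin{lem}\label{lem:ineq}
There is a constant $C_0$, independent of $t\in[t_0,t_1)$, such that for each sign
$\sigma\in\{+,-\}$
\begin{equation}\label{eq:ineq}
\De w^t_\sigma+b_\sigma\cdot\na w^t_\sigma\le C_0|w^t|
\qquad\text{at the points of $\Si_t$ where }w^t=w^t_\sigma .
\end{equation}
\end{lem}

\begin{proof}
We drop the index $t$, and a tilde denotes composition with $x\mapsto x^t$. At the points
in question, $\tilde P_\sigma=e^wP_\sigma$ and $\tilde P_{-\sigma}\ge e^wP_{-\sigma}$.
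Therefore $\tilde\theta_\sigma\ge\theta_\sigma$. By~\eqref{eq:wrho} and the monotonicity
of~$g_\sigma$, the reflected equation~\eqref{eq:log} gives
\[
\De\tilde h_\sigma+\theta_\sigma|\na\tilde h_\sigma|^2
+\frac{g_\sigma(e^w\rho^2)}{e^wP_\sigma}\le0 .
\]
Subtracting~\eqref{eq:log}, we obtain
\[
\De w_\sigma+b_\sigma\cdot\na w_\sigma+\theta_\sigma|\na w_\sigma|^2
\le\frac{2\rho^2}{P_\sigma}\Big(f(\rho^2)-f(e^w\rho^2)\Big).
\]
The quadratic term on the left is nonnegative, and $\rho^2/P_\sigma$ is bounded
by~\eqref{eq:bounds}. Both arguments of $f$ lie in $(0,\max\rho^2]$, by~\eqref{eq:wrho}.
Since $sf'(s)$ is bounded on this interval, the difference of the two values of $f$ is at
most $C|w|$.
\end{proof}

The next statement plays the role of the maximum principle in narrow domains
of~\cite{BN}.

\begin{lem}\label{lem:narrow}
There is $\ve>0$, independent of $t\in[t_0,t_1)$, with the following property. If
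$w^t\ge0$ on
\[
K_t:=\{x\in\Om:\ \de(x)\ge\ve,\ x_1\ge t+\ve\},
\]
then $w^t\ge0$ in~$\Si_t$.
\end{lem}

\begin{proof}
Let $\ve>0$, and set $\xi:=x_1-t+\ve$ and $\Psi:=\de^{-1/2}\xi^{1/4}$.
By~\eqref{eq:bounds},
\[
\frac{\De\Psi+b_\pm\cdot\na\Psi}\Psi
=-\frac{|\na\de|^2}{4\de^2}+\frac{\pa_1\de}{4\de\xi}-\frac3{16\xi^2}
+O\Big(\frac1\de+\frac1\xi\Big).
\]
The first three terms add up to at most $-|\na\de|^2/(8\de^2)-1/(16\xi^2)$, and
$|\na\de|=1$ near~$\Ga$. Hence
\begin{equation}\label{eq:Psi}
\frac{\De\Psi+b_\pm\cdot\na\Psi}\Psi\le C_1-\frac1{32}\Big(\frac1{\de^2}+\frac1{\xi^2}\Big),
\end{equation}
with $C_1>0$ independent of $t$ and~$\ve$. We choose $\ve$ so that
$(2\ve)^{-2}=32(C_0+C_1)$.

Suppose that $w^t$ is negative somewhere. The negative part of $w^t/\Psi$ tends to zero
at~$\Ga$, by~\eqref{eq:below}. It also tends to zero at $\Om\cap\{x_1=t\}$, where
$w^t=0$. So $w^t/\Psi$ attains a negative minimum $-m$ at some $\bar x\in\Si_t$.

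Choose $\sigma$ such that $w^t(\bar x)=w^t_\sigma(\bar x)$. Then $w^t_\sigma+m\Psi$ is
nonnegative and vanishes at~$\bar x$. By~\eqref{eq:ineq}, at this point,
\[
-m\big(\De\Psi+b_\sigma\cdot\na\Psi\big)\le\De w^t_\sigma+b_\sigma\cdot\na w^t_\sigma
\le C_0\,m\Psi .
\]
In view of~\eqref{eq:Psi}, this forces $\de(\bar x)\ge2\ve$ and $\xi(\bar x)\ge2\ve$.
Thus $\bar x\in K_t$, contrary to the assumption.
\end{proof}

To apply Lemma~\ref{lem:hopf}, we transplant the problem to the half-plane. Let
$x_*\in\Ga$ be a point where $x_1$ is minimal, so that $x_*\notin\ol{\Si_{t_0}}$. Let
$\Theta=(s,y):\Om\to\HH$ be a conformal map sending $x_*$ to infinity. By the
Kellogg--Warschawski theorem \cite[Theorems~3.5 and~3.6]{Po}, $\Theta$ is of class $C^2$
on $\ol\Om\setminus\{x_*\}$ and its derivative does not vanish there.

Consequently $y/\de$ is positive and of class $C^1$ on~$\ol{\Si_{t_0}}$, and
\eqref{eq:bounds} gives $b_\pm=2\na y/y+O(1)$ in~$\Si_{t_0}$. In the coordinates $(s,y)$,
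inequality~\eqref{eq:ineq} therefore becomes $\cM w^t_\sigma\le M|w^t|$, for a
suitable~$M$. If $w^t-\phi$ has a local minimum at a point where $w^t=w^t_\sigma$, then so
does $w^t_\sigma-\phi$. We conclude that
\begin{equation}\label{eq:transplant}
\text{if $w^t\ge0$ in $\Si_t$, then $w^t\circ\Theta^{-1}$ satisfies~\eqref{eq:visc} in
$\Theta(\Si_t)$.}
\end{equation}

\begin{lem}\label{lem:alt}
Suppose that $w^t\ge0$ in~$\Si_t$. Then either $w^t>0$ in~$\Si_t$, or $\Om$ is symmetric
about the line $\{x_1=t\}$.
\end{lem}

\begin{proof}
If $w^t$ has a zero, then it vanishes on a component $\Si$ of~$\Si_t$,
by~\eqref{eq:transplant} and Lemma~\ref{lem:hopf}(i). On this component, \eqref{eq:bounds}
gives $\de(x^t)\le C\de(x)$. So the reflection maps $\pa\Si\cap\Ga$ into~$\Ga$.

The rest of $\pa\Si$ lies in $\Om\cap\{x_1=t\}$. It follows that the union of $\Si$, of
its reflection, and of $\pa\Si\cap\Om$ is open and relatively closed in~$\Om$. This
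symmetric set is therefore all of~$\Om$.
\end{proof}

\begin{prop}\label{prop:moving}
We have $w^t\ge0$ in $\Si_t$ for every $t\in[t_0,t_1)$.
\end{prop}

\begin{proof}
Let $T$ be the set of $t\in[t_0,t_1)$ for which the inequality holds. It is relatively
closed, by continuity. By Lemma~\ref{lem:narrow}, it contains all $t$ close to~$t_1$,
because $K_t$ is then empty.

Let $t\in T$ with $t>t_0$. The domain cannot be symmetric about $\{x_1=t\}$: otherwise
$\Si_{t_0}$ would have more than half the area of~$\Om$, although its reflection is a
disjoint subset of~$\Om$. Hence $w^t>0$ in $\Si_t$, by Lemma~\ref{lem:alt}.

For $\tau$ close to~$t$, the function $w^\tau$ is then positive on the compact set
$\{\de\ge\ve,\ x_1\ge t+\ve/2\}$, which contains~$K_\tau$. Lemma~\ref{lem:narrow} gives
$\tau\in T$. Thus $T$ contains $(t_0,t_1)$, and it contains $t_0$ because it is closed.
\end{proof}

We now bring in the overdetermined condition.

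\begin{proof}[Proof of Theorem~\ref{MAIN3}]
After a translation, $t_0=0$. We write $w:=w^0$ and $x^*:=(-x_1,x_2)$. Suppose that $\Om$
is not symmetric about $\{x_1=0\}$. Then $w>0$ in~$\Si_0$, by
Proposition~\ref{prop:moving} and Lemma~\ref{lem:alt}. We show that neither (a) nor (b)
can occur.

By~\eqref{eq:quot} and Lemma~\ref{lem:pos}, the function $\omega:=\rho/\de$ is positive
and of class $C^1$ on~$\ol\Om$. It equals $|u_\nu|$ on~$\Ga$.

\smallskip
\emph{Case (a).} The reflected cap is internally tangent to $\Ga$ at~$q^*$. Hence the
reflection maps the inner normal at $q$ to the inner normal at~$q^*$, and
$\kappa(q^*)\le\kappa(q)$. Either of~\eqref{eq:over} and~\eqref{eq:overk} gives
$\omega(q^*)\le\omega(q)$. By~\eqref{eq:wrho},
\[
\limsup_{r\to0^+}w\big(q-r\nu(q)\big)\le2\log\frac{\omega(q^*)}{\omega(q)}\le0 .
\]
On the other hand, $\Theta(\Si_0)$ contains a half-disc centered at~$\Theta(q)$. By
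Lemma~\ref{lem:hopf}(ii), $w$ is bounded below by a positive constant near~$q$. This is a
contradiction.

\smallskip
\emph{Case (b).} We may assume that $q=0$ and that the inner normal at $q$ is $(0,1)$.
We first claim that
\begin{equation}\label{eq:omega}
\pa_1\omega(0)\ge0 .
\end{equation}
Under~\eqref{eq:over}, this tangential derivative is zero. Under~\eqref{eq:overk}, write
$\Om$ near the origin as $\{x_2>\beta(x_1)\}$, with $\beta(0)=\beta'(0)=0$. The inclusion
of the reflected cap gives $\beta(-r)\le\beta(r)$ for small $r>0$. Hence the derivative of
the curvature at the origin, which is $\beta'''(0)$, is nonnegative. Since $\gamma'\ge0$,
we obtain~\eqref{eq:omega}.

Next, $\na\de(0)=(0,1)$, and differentiating $|\na\de|^2=1$ gives $\pa_{12}\de(0)=0$.
Therefore
\[
\de(-r,r)-\de(r,r)=o(r^2)\qquad\text{and}\qquad\de(r,r)=r+o(r)
\]
as $r\to0^+$. Combining this with~\eqref{eq:wrho} and~\eqref{eq:omega}, we find
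\begin{equation}\label{eq:corner}
w(r,r)\le2\log\frac{\de(-r,r)}{\de(r,r)}+2\log\frac{\omega(-r,r)}{\omega(r,r)}\le o(r).
\end{equation}

Near $\Theta(0)$, the set $\Theta(\Si_0)$ is bounded by $\pa\HH$ and by a $C^2$ arc
orthogonal to~$\pa\HH$. So, for small~$R$, it contains a half-disc $B_R(p_0)\cap\HH$ with
$p_0\in\pa\HH$ and $|\Theta(0)-p_0|=R$. The curve $r\mapsto\Theta(r,r)$ leaves
$\Theta(0)$ with nonzero speed, at an angle $\pi/4$ with the radius. Hence
\[
R-|\Theta(r,r)-p_0|\ge C^{-1}r\qquad\text{for small }r>0.
\]
Lemma~\ref{lem:hopf}(ii) now bounds $w(r,r)$ from below by a positive multiple of~$r$,
contrary to~\eqref{eq:corner}.

\smallskip
We have shown that $\Om$ has an axis of symmetry orthogonal to every direction. All these
axes pass through the barycenter, so $\Om$ is invariant under rotations about it. Being
simply connected, $\Om$ is a disc.

For a disc, the line $\{x_1=t_0\}$ passes through the center. We apply
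Proposition~\ref{prop:moving} and~\eqref{eq:wrho} in two opposite directions, and find
that $\rho$ is symmetric about every such line. So $\rho$ is radial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
A ground state has no zeros by Theorem~\ref{MAIN2}, and $f\equiv\la$
satisfies~\eqref{eq:f} by Corollary~\ref{cor:landau}. If~\eqref{eq:over} holds, then
$\Om$ is a disc by Theorem~\ref{MAIN3}.

Conversely, let $\Om$ be a disc. The last paragraph of the previous proof does not use the
overdetermined condition, and it shows that $|u|$ is radial. This gives~\eqref{eq:over}.
\end{proof}

\section{The case of annuli and proof of Proposition~\ref{ANN}}\label{S:ann}

A translation changes $A$ only by a gradient, so we may take $\Om=\{r_1<|x|<r_2\}$. We use
polar coordinates $(r,\vartheta)$. Suppose that a ground state $u$
satisfies~\eqref{eq:over}.

The eigenspace is finite dimensional and invariant under rotations. Hence $u$ is a finite
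sum of ground states of the form $\varphi_k(r)e^{ik\vartheta}$, each with
$\varphi_k'(r_2)\ne0$. A trigonometric polynomial of constant modulus has only one term.
So, up to a constant factor, $u=\varphi(r)e^{ik\vartheta}$, where $\varphi$ is real and
\begin{equation}\label{eq:ode}
\varphi''+\frac{\varphi'}r-j^2\varphi+\la\varphi=0,\qquad
\varphi(r_1)=\varphi(r_2)=0,\qquad j(r):=\frac kr-\frac{Br}2 .
\end{equation}
Moreover $k\ge0$, since replacing a negative $k$ by $0$ strictly decreases~$j^2$, and
hence the energy.

Set $\zeta:=j\varphi-\varphi'$. We multiply~\eqref{eq:ode} by $\varphi'$, integrate over
$(r_1,r_2)$, and use $j'=-j/r-B$. This gives the Rellich--Pohozaev identity
\begin{equation}\label{eq:poh}
\begin{split}
\frac{\varphi'(r_1)^2-\varphi'(r_2)^2}2
&=\int_{r_1}^{r_2}\Big\{\frac{\varphi'^2-j^2\varphi^2}r-Bj\varphi^2\Big\}\,dr\\
&=\int_{r_1}^{r_2}\frac{\zeta^2}r\,dr-2k\int_{r_1}^{r_2}\frac{\varphi\zeta}{r^2}\,dr .
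\end{split}
\end{equation}
In the last step we used $\varphi'^2-j^2\varphi^2=\zeta^2-2j\varphi\zeta$, together with
$\int j\varphi^2\,dr=\int\varphi\zeta\,dr$ and $2j/r+B=2k/r^2$.

We now apply~\eqref{eq:GSR1} with $\eta:=r^{-1}e^{-i\vartheta}$. Since $\la$ is the lowest
eigenvalue,
\[
0\le Q(\eta u)=4\pi\int_{r_1}^{r_2}\Big\{\frac{\varphi^2}{r^3}-\frac{j\varphi^2}{r^2}\Big\}\,dr
=-4\pi\int_{r_1}^{r_2}\frac{\varphi\zeta}{r^2}\,dr .
\]
Also, $\zeta(r_2)=-\varphi'(r_2)\ne0$. Hence the right-hand side of~\eqref{eq:poh} is
positive, and $|\varphi'(r_1)|>|\varphi'(r_2)|$. This contradicts~\eqref{eq:over} and
proves Proposition~\ref{ANN}. \qed

\appendix

\section{The first variation of the eigenvalue}\label{APP}

We recall the classical derivation of~\eqref{eq:Had}, which is the same as for $B=0$, see
\cite[Chapter~5]{HP}. Let $\Om$ and $V$ be smooth, and set
$\Om_\tau:=(\mathrm{id}+\tau V)(\Om)$. Pulled back to~$\Om$, the quadratic forms
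in~\eqref{eq:lambda} depend analytically on~$\tau$. Since $\la$ is simple, so do the
eigenvalue and a suitably chosen eigenfunction, see \cite[Chapter~VII]{Ka}.

Differentiating the equation and the boundary condition at $\tau=0$, we find that the
derivative $u'$ of the eigenfunction satisfies
\[
(-\De_A-\la)u'=\la'u\quad\text{in }\Om,\qquad u'=-u_\nu\,V\cdot\nu\quad\text{on }\Ga .
\]
We multiply by $\bar u$ and use Green's formula. Since $u$ has unit norm and vanishes
on~$\Ga$, we obtain
\[
\la'=\int_\Ga u'\,\ol{u_\nu}\,dS=-\int_\Ga|u_\nu|^2\,V\cdot\nu\,dS .
\]

\end{document}
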